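\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Hom}{\operatorname{Hom}^{+}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\SQS}{SQS}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bf An exact formula for the boundary correspondence under quasiconformal mappings and Carleson measures}
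\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Shen proved that a strongly quasisymmetric homeomorphism $h$ of the real line satisfies $\log h'\in\mathrm{CMO}$ if and only if the complex dilatation of some quasiconformal extension induces a strongly vanishing Carleson measure. We replace this equivalence of two limit conditions by an identity. For every increasing homeomorphism $h$ and every point $z$ of the upper half plane, the least value of the Carleson integral of $|\mu|^2/(1-|\mu|^2)$ at $z$, over all extensions of finite distortion, equals an average of the local $A_\infty$ characteristic of $h'$. When this value is finite, the minimizer is unique and we find it in closed form. For quasisymmetric $h$, quasiconformal extensions give the same infimum. The boundary correspondence follows with an arbitrary prescribed rate of vanishing, and with no a priori assumption of quasiconformality.
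\end{abstract}

\section{Introduction}

Throughout, $\UH$ is the upper half plane, $\D$ is the unit disk, $S^1$ is the unit circle and $dm$ is area measure. The sense-preserving self-homeomorphisms of $\R$ and $S^1$ form the groups $\Hom(\R)$ and $\Hom(S^1)$. We put $\gamma_z(\zeta)=(\zeta-z)/(\zeta-\bar z)$ for $z\in\UH$, and $\gamma=\gamma_i$. Harmonic measure at a point $z$ of $\UH$ or $\D$ is written $\omega_z$. The remaining definitions are collected in Section 2.

By the theorem of Beurling and Ahlfors \cite{BA}, the boundary values of quasiconformal (q.c.) self-maps of $\UH$ fixing $\infty$ are the quasisymmetric homeomorphisms. Finer properties of a boundary map $h$ are governed by the measure $|\mu|^2y^{-1}dm$, where $\mu$ is the complex dilatation of an extension. This can be made a Carleson measure exactly when $h$ belongs to the class $\SQS(\R)$ of strongly quasisymmetric homeomorphisms, that is, when $h$ is locally absolutely continuous and $h'\in A_\infty$ (see \cite{FKP,Se}). It can be made a vanishing Carleson measure exactly when, in addition, $\log h'\in\mathrm{VMO}(\R)$ (see \cite{Sh,WM2}). The parallel theory on the circle is in \cite{AZ,SW}. Vanishing conditions on the line are not conformally invariant, and Liu and Shen found the version that is.

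\begin{thmA}[{\cite[Theorem 1.1]{LS}}]
A map $h\in\Hom(\R)$ satisfies $h\in\SQS(\R)$ and $\log h'\in\mathrm{CMO}(\R)$ if and only if it has a q.c.\ extension for which $|\mu|^2y^{-1}dm$ is a strongly vanishing Carleson measure.
\end{thmA}

Since then, the vanishing classes have also been described through the geometry of the welding curve \cite{MT} and through the compactness of an operator \cite{LS2}. These results, like Theorem A, decide whether $h$ belongs to a class. Our aim is to determine exactly how much dilatation a given $h$ requires, at each position and scale.

Let $\Ext(h)$ be the set of all homeomorphic extensions $H$ of $h$ that map $\UH$ onto itself and have finite distortion. It contains the q.c.\ extensions, if there are any. For $H\in\Ext(h)$ put $\kappa_H=|\mu_H|^2/(1-|\mu_H|^2)$ and
\[
W_H(z)=\frac1{2\pi}\int_{\UH}\frac{\kappa_H(\zeta)}{\im\zeta}|\gamma_z'(\zeta)|\,dm(\zeta),\qquad
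W^0_H(z)=\frac1{2\pi}\int_{\UH}\frac{|\mu_H(\zeta)|^2}{\im\zeta}|\gamma_z'(\zeta)|\,dm(\zeta).
\]
If $H$ is $K$-q.c., then $W_H^0\le W_H\le KW_H^0$. For a function $b$ on $\R$ with Poisson extension $P_b$, put
\[
M_{2,P_b}(z)=\int_\R|b-P_b(z)|^2d\omega_z .
\]
Take $b=\log h'$. For $h\in\SQS(\R)$, Theorem A says that $M_{2,P_b}(z)\to0$ as $z$ leaves the compact subsets of $\UH$ if and only if $W_H^0(z)\to 0$ in the same sense for some q.c.\ extension $H$.

For any $h\in\Hom(\R)$ and any bounded interval $I$, define
\[
A_h(I)=\log\frac{|h(I)|}{|I|}-\frac1{|I|}\int_I\log h'\,dx,\qquad
E_h(z)=\iint_{\R^2}A_h([s,t])\,d\omega_z(s)\,d\omega_z(t).
\]
Here $h'$ is the almost everywhere derivative and $[s,t]$ is the interval with endpoints $s$ and $t$. By Jensen's inequality both quantities lie in $[0,\infty]$. The following is the main theorem.

\begin{thm}\label{main}
For every $h\in\Hom(\R)$ and every $z\in\UH$,
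\[
\min_{H\in\Ext(h)}W_H(z)=E_h(z).
\]
If $E_h(z)<\infty$, the minimizer is unique and is a real-analytic diffeomorphism of $\UH$. If $h$ is quasisymmetric, the infimum of $W_H(z)$ over the q.c.\ extensions of $h$ also equals $E_h(z)$.
\end{thm}

Let $\sigma$ be normalized arc length. For $g\in\Hom(S^1)$ the identity takes the form
\begin{equation}\label{circle}
\min_{G\in\Ext(g)}\frac1\pi\int_\D\frac{|\mu_G|^2}{1-|\mu_G|^2}\frac{dm(z)}{1-|z|^2}
=\iint\log|g(s)-g(t)|\,d\sigma(s)d\sigma(t)-\int\log|g'|\,d\sigma,
\end{equation}
where the right side is read as $\infty$ if $\log|g'|\notin L^1$. The minimizer is explicit. Write $g^{-1}(t)=te^{iv(t)}$ with $v$ real and continuous, and extend $v$ harmonically to $\D$. Then the minimizer is the inverse of
\begin{equation}\label{F}
F(\zeta)=e^{iv(\zeta)}\big(\zeta+i(1-|\zeta|^2)\,\db v(\zeta)\big).
\end{equation}

The minimizer in Theorem \ref{main} depends on $z$, whereas Theorem A needs one extension for all $z$. Let $B_h$ be the inverse of the Douady--Earle extension of $h^{-1}$.

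\begin{thm}\label{single}
For every $h\in\Hom(\R)$ and every $z\in\UH$ we have $W^0_{B_h}(z)\le18E_h(z)$. If $h\in\SQS(\R)$ and $b=\log h'$, then
\[
M_{2,P_b}(z)\simeq E_h(z)\simeq W^0_{B_h}(z),\qquad z\in\UH,
\]
with constants depending only on the $A_\infty$ constant of $h'$.
\end{thm}

The barycentric extension was known to produce Carleson measures \cite{CZ,SW}; for vanishing Carleson measures on $\UH$ under a uniform continuity hypothesis, see \cite{WM3}. The point of Theorem \ref{single} is that it holds at each $z$ separately. This allows any rate.

\begin{cor}\label{rate}
Let $h\in\Hom(\R)$ and let $\Omega:\UH\to[0,\infty)$ be any bounded function. The following statements are equivalent:

(1) $h\in\SQS(\R)$ and $M_{2,P_b}=O(\Omega)$ on $\UH$, where $b=\log h'$;

(2) $E_h=O(\Omega)$ on $\UH$;

(3) $W_H^0=O(\Omega)$ on $\UH$ for some q.c.\ extension $H$ of $h$;

(4) $W_H=O(\Omega)$ on $\UH$ for some $H\in\Ext(h)$.

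\noindent In (3) one can always take $H=B_h$.
\end{cor}

Theorem A is the equivalence of (1) and (3) for those $\Omega$ that tend to $0$ off compact sets. The BMO theorem quoted above is the case $\Omega=1$, and the VMO theorem is the case of those $\Omega$ that tend to $0$ uniformly as $y\to0$.

Two relatives of the extremal problem \eqref{circle} have been studied. Without the weight $(1-|z|^2)^{-1}$ it was solved by Astala, Iwaniec, Martin and Onninen \cite{AIMO}, and we follow them in passing to the inverse map. With the weight $(1-|z|^2)^{-2}$ it belongs to the Weil--Petersson class, and the minimizer is the inverse of the hyperbolic harmonic extension \cite{DMM,MY}. The Carleson weight lies between these two, and to our knowledge \eqref{circle} and \eqref{F} are new. The nonnegativity of the right side of \eqref{circle} is the logarithmic Hardy--Littlewood--Sobolev inequality on the circle \cite{Be,CL}, so \eqref{circle} also identifies the deficit in that inequality. We note that the harmonic map equation for the related metric $|dz|^2/(1+|z|^2)$ is known in physics to be explicitly integrable \cite{MW}; our proofs do not use this.

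Section 2 contains the preliminaries. Section 3 shows that $E_h$ is conformally invariant and compares it with the mean oscillation of $\log h'$. Section 4 proves \eqref{circle}. Section 5 treats q.c.\ extensions, completes the proofs, and shows that $W^0_{B_h}$ cannot be replaced by $W_H$ in the first inequality of Theorem \ref{single}, for any choice of extension and absolute constant.

We write $X\lesssim Y$ for $X\le CY$, and $X\simeq Y$ for $X\lesssim Y\lesssim X$. Constants are absolute unless a dependence is indicated.

\section{Basic definitions and known facts}

For a locally integrable $b$ let $b_I$ be its mean over $I$, let $M_{r,b}(I)=|I|^{-1}\int_I|b-b_I|^rdx$, and let $\|b\|_*=\sup_IM_{1,b}(I)$ be the BMO norm. The space $\mathrm{CMO}(\R)$ is the closure in this norm of the compactly supported continuous functions. A positive measure $\lambda$ on $\UH$ is a Carleson measure if
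\[
\|\lambda\|_c=\sup_I\frac{\lambda(Q_I)}{|I|}<\infty,\qquad Q_I=I\times(0,|I|).
\]
It is strongly vanishing if also $\lambda(Q_I)/|I|\to0$ as the center of $Q_I$ leaves the compact subsets of $\UH$. We have $\|\lambda\|_c\simeq\sup_z\int|\gamma_z'|d\lambda$ and $\|b\|_*^2\simeq\sup_zM_{2,P_b}(z)$ (see \cite[Chapter VI]{Gar}). By \cite[Propositions 3.2 and 3.6]{LS}, a BMO function $b$ lies in $\mathrm{CMO}(\R)$ if and only if $M_{2,P_b}(z)\to0$ off compact sets, and a Carleson measure $\lambda$ is strongly vanishing if and only if $\int|\gamma_z'|d\lambda\to0$ off compact sets. This justifies the reformulation of Theorem A given above.

Put $[h]=\sup_IA_h(I)$. If $[h]<\infty$, then $|h(I)|\le e^{[h]}\int_Ih'dx$ for all $I$, so $h$ is locally absolutely continuous. Hru\v{s}\v{c}ev's description of $A_\infty$ \cite{Hr} therefore gives
\begin{equation}\label{sqs}
h\in\SQS(\R)\iff[h]<\infty .
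\end{equation}
The number $e^{[h]}$ is the $A_\infty$ constant of $h'$. It controls $\|\log h'\|_*$ and the quasisymmetry constant of $h$.

A sense-preserving homeomorphism $G$ has finite distortion if $G\in W^{1,1}_{\rm loc}$ and $\db G=\mu_G\partial G$ with $|\mu_G|<1$ almost everywhere. We set $\mu_G=0$ where the differential vanishes. For $g\in\Hom(S^1)$, let $\Ext(g)$ be the set of homeomorphisms of $\overline\D$ that equal $g$ on $S^1$ and have finite distortion in $\D$, and put
\[
\W(G)=\frac1\pi\int_\D\frac{\kappa_G(z)}{1-|z|^2}\,dm(z).
\]
A change of variables gives
\begin{equation}\label{Winv}
W_H(z)=\W(\gamma\circ H\circ\gamma_z^{-1}).
\end{equation}

\begin{lem}\label{inverse}
Let $G\in\Ext(g)$, $\kappa_G\in L^1(\D)$ and $\Phi=G^{-1}$. Then $\Phi\in W^{1,2}(\D)$, and for every Borel function $\varphi\ge0$,
\[
\int_\D\varphi(\Phi)J_\Phi\,dm\le\int_\D\varphi\,dm,\qquad
\int_\D\varphi(\Phi)|\db\Phi|^2dm\le\int_\D\varphi\,\kappa_G\,dm .
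\]
For a diffeomorphism $G$ equality holds, whether or not $\kappa_G$ is integrable.
\end{lem}

\begin{proof}
Hencl and Koskela \cite{HK} proved that the inverse of a planar homeomorphism of finite and integrable distortion lies in $W^{1,2}_{\rm loc}$ and has finite distortion. By the Gehring--Lehto theorem $\Phi$ is differentiable almost everywhere. Let $S$ be the set where it is differentiable with $J_\Phi>0$. The differential of $\Phi$ vanishes almost everywhere off $S$, and $|\db\Phi|^2=\kappa_G(\Phi)J_\Phi$ on $S$. The area formula on $S$ gives both inequalities, and the equality for diffeomorphisms. Taking $\varphi=1$ shows that $\Phi\in W^{1,2}(\D)$.
\end{proof}

With $g\in\Hom(S^1)$ we always associate
\[
f=g^{-1},\qquad f(t)=te^{iv(t)},\qquad \nu=g_*\sigma,\qquad c_n=\int\bar t^{\,n}d\nu(t).
\]
The probability measure $\nu$ has full support and no atoms, and $d\nu=d\sigma+dv/2\pi$. Hence the Fourier coefficients of $v$ are $c_n/(in)$ for $n\ne0$. The derivative $w=|f'|\in(0,\infty]$ exists $\nu$-almost everywhere, since $w(g(s))=1/|g'(s)|$ wherever $g$ is differentiable. The entropy and the logarithmic energy of $\nu$ are
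\[
\Ent(\nu)=\int\log w\,d\nu=-\int\log|g'|\,d\sigma,\qquad
\I(\nu)=\iint\log\frac1{|s-t|}\,d\nu\,d\nu=\sum_{n\ge1}\frac{|c_n|^2}n .
\]
Both lie in $[0,\infty]$, and $\Ent(\nu)<\infty$ if and only if $\log|g'|\in L^1$. In that case $w<\infty$ $\nu$-almost everywhere, so $\nu=w\sigma$. The inequality $wa\le w\log w+e^a$ with $a=\frac12\log(2/|s-t|)$ then gives
\begin{equation}\label{potential}
\sup_{s\in S^1}\int\big|\log|s-t|\big|\,d\nu(t)<\infty,
\end{equation}
and in particular $\I(\nu)<\infty$. We define
\[
\E(g)=\Ent(\nu)-\I(\nu)\quad\text{if }\log|g'|\in L^1,\qquad\E(g)=\infty\quad\text{otherwise}.
\]
This is the right side of \eqref{circle}.

Let $\tau_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$, and let $d$ be the hyperbolic distance of curvature $-1$ in $\D$. The Douady--Earle extension $\Psi$ of $f$ is defined by
\begin{equation}\label{DE}
\int\tau_{\Psi(\zeta)}(f(t))\,d\omega_\zeta(t)=0 .
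\end{equation}
By \cite{DE}, it is a homeomorphism of $\overline\D$ and a sense-preserving real-analytic diffeomorphism of $\D$, and the construction commutes with M\"obius maps on both sides. If $f$ is quasisymmetric, then $\Psi$ is q.c., with a bound depending only on the dilatation of any one q.c.\ extension of $f$.

We also use the following consequences of the standard distortion theorems (see \cite{Ah}). A $K$-q.c.\ self-map $T$ of $\D$ is a quasi-isometry for $d$, with constants depending only on $K$. If $J$ is an arc and $\omega_z(J)\ge\varepsilon$, then $\omega_{T(z)}(T(J))\ge c(K,\varepsilon)>0$.

\section{Conformal invariance of $E_h$ and mean oscillation}

We start with two observations. The Fourier transform of $\omega_{x+iy}$ is $e^{ix\xi-y|\xi|}$. So for $0\le a\le1$, the map $(s,t)\mapsto(1-a)s+at$ carries $\omega_z\times\omega_z$ to $\omega_z$. Integration in $a$ gives
\begin{equation}\label{cauchy}
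\iint\varphi_{[s,t]}\,d\omega_z(s)\,d\omega_z(t)=\int\varphi\,d\omega_z,\qquad\varphi\in L^1(\omega_z).
\end{equation}

Next, let $N$ be one of the interval functions $A_h$ and $M_{2,b}$. Then $|I|N(I)$ increases with $I$, because
\[
|I|A_h(I)=\min_{c>0}\Big(c|h(I)|-|I|-\int_I\log(ch')\,dx\Big),\qquad
|I|M_{2,b}(I)=\min_c\int_I|b-c|^2dx,
\]
and for fixed $c$ each expression is a positive measure evaluated at $I$. Put $I_k=[0,2^k]$. Integrating over the pairs $s\in[-2,-1]$, $t\in[2^k,2^{k+1}]$ and over their reflections, we obtain
\begin{equation}\label{dyadic}
N([-1,1])+\sum_{k\ge0}2^{-k}\big(N(I_k)+N(-I_k)\big)\lesssim\iint N([s,t])\,d\omega_i(s)\,d\omega_i(t).
\end{equation}
Note also that $\int_0^\infty\varphi\,d\omega_i\simeq\sum_{k\ge0}2^{-k}\varphi_{I_k}$ for $\varphi\ge0$.

\begin{prop}\label{invariance}
For every $h\in\Hom(\R)$ and $z\in\UH$ we have $E_h(z)=\E(\gamma\circ h\circ\gamma_z^{-1})$.
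\end{prop}

\begin{proof}
Precomposing $h$ with an affine map, we may take $z=i$. Put $\omega=\omega_i$ and $g=\gamma\circ h\circ\gamma^{-1}$. Then $\gamma_*\omega=\sigma$ and
\begin{equation}\label{chain}
\log|g'(\gamma(t))|=\log h'(t)-\log(1+h(t)^2)+\log(1+t^2).
\end{equation}

Suppose that $\log|g'|\in L^1$. Since $1+h^2=4|g\circ\gamma-1|^{-2}$, \eqref{potential} shows that $\log(1+h^2)\in L^1(\omega)$. Hence $\log h'\in L^1(\omega)$. The expression
\[
\log\frac{|h(s)-h(t)|}{|s-t|}-\frac12\log|h'(s)|-\frac12\log|h'(t)|
\]
is invariant under M\"obius changes of the source and the target, and $\iint\log|s-t|\,d\sigma d\sigma=0$. Integrating it against $\omega\times\omega$ gives
\[
\E(g)=\iint\log\frac{h(s)-h(t)}{s-t}\,d\omega\,d\omega-\int\log h'\,d\omega,
\]
with absolutely convergent integrals. By \eqref{cauchy} the right side is $E_h(i)$.

It remains to show that $E_h(i)<\infty$ implies $\log|g'|\in L^1$. By \eqref{dyadic}, $\sum2^{-k}A_h(I_k)<\infty$. Jensen's inequality on the two halves of $I_{k+1}$ gives
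\[
0\le\log\frac{|h(I_{k+1})|}{|h(I_k)|}\le2A_h(I_{k+1})+\log4 .
\]
So the numbers $L_k=\log(|h(I_k)|/|I_k|)$ satisfy $\sum2^{-k}|L_k|<\infty$. The positive part of $\log h'-L_k$ has mean at most $1$ on $I_k$, so its absolute value has mean at most $A_h(I_k)+2$. Thus $\log(1+h^2)$ and $\log h'$ are $\omega$-integrable on $[0,\infty)$. The negative axis is treated in the same way, and \eqref{chain} finishes the proof.
\end{proof}

\begin{prop}\label{osc}
For every $h\in\Hom(\R)$ we have $[h]\lesssim\sup_zE_h(z)\le[h]$. If $h\in\SQS(\R)$ and $b=\log h'$, then $E_h(z)\simeq M_{2,P_b}(z)$ on $\UH$, with constants depending only on $[h]$.
\end{prop}

\begin{proof}
The bound $E_h\le[h]$ is clear. The first term of \eqref{dyadic} and an affine change of variable give $[h]\lesssim\sup E_h$. In the rest of the proof, constants may depend on $[h]$.

We first show that
\begin{equation}\label{AM}
A_h(I)\simeq M_{2,b}(I)\quad\text{for every interval }I.
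\end{equation}
Multiplying $h$ by a constant, assume $b_I=0$. Then
\[
A_h(I)\simeq e^{A_h(I)}-1=\frac1{|I|}\int_I(e^b-1-b)\,dx .
\]
Off the set $S=\{x\in I:|b(x)|>1\}$ we have $e^b-1-b\simeq b^2$, and on $S$ both functions are $\gtrsim1$. So \eqref{AM} will follow from
\begin{equation}\label{tail}
\int_S(b^2+e^b)\,dx\lesssim|S|.
\end{equation}
By the John--Nirenberg inequality and the definition of $[h]$, we have $\int_J(b^2+e^b)dx\lesssim|J|$ whenever $|b_J|\le1+2\|b\|_*$. If $|S|>|I|/4$, take $J=I$. Otherwise take the maximal dyadic subintervals $J$ of $I$ with $|S\cap J|>|J|/4$. They cover almost all of $S$, and their total length is at most $4|S|$. By maximality $|b|\le1$ on at least half of each $J$, so $|b_J|\le1+2\|b\|_*$. Summing over $J$ gives \eqref{tail}.

By \eqref{AM}, $E_h(z)\simeq\iint M_{2,b}([s,t])\,d\omega_zd\omega_z$. This integral is at most $M_{2,P_b}(z)$, by \eqref{cauchy} with $\varphi=|b-P_b(z)|^2$. For the converse take $z=i$. Since $|b_{I_j}-b_{I_{j-1}}|^2\le2M_{2,b}(I_j)$,
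\begin{align*}
\int_0^\infty|b-b_{I_0}|^2d\omega_i&\lesssim\sum_{k\ge0}2^{-k}\Big(\sum_{j=0}^kM_{2,b}(I_j)^{1/2}\Big)^2\\
&\lesssim\sum_{k\ge0}2^{-k}\sum_{j=0}^k2^{(k-j)/2}M_{2,b}(I_j)\lesssim\sum_{j\ge0}2^{-j}M_{2,b}(I_j).
\end{align*}
The same estimate holds on the negative axis, and $|b_{I_0}-b_{-I_0}|^2\lesssim M_{2,b}([-1,1])$. As $M_{2,P_b}(i)\le\int|b-b_{I_0}|^2d\omega_i$, the result follows from \eqref{dyadic}.
\end{proof}

\section{The extremal extension}

Fix $g\in\Hom(S^1)$ and let $F$ be given by \eqref{F}. For $\zeta\in\D$ put
\[
p(\zeta)=-i\partial v(\zeta)=-\sum_{n\ge1}c_n\zeta^{n-1}=\int\frac{d\nu(t)}{\zeta-t},\qquad
\ell(\zeta)=\int\log|\zeta-t|\,d\nu(t)=-\re\sum_{n\ge1}\frac{c_n}n\zeta^n,
\]
so that $2\partial\ell=p$. Put also
\[
U=e^{iv},\qquad V=\zeta+(1-|\zeta|^2)\bar p,\qquad D=1-2\re(\zeta p)-(1-|\zeta|^2)|p|^2 .
\]
Then $F=UV$. Write $X=X_\zeta(t)=1/(\zeta-t)$. The function $1-2\re(\zeta X)=(1-|\zeta|^2)|X|^2$ is the Poisson kernel, so
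\begin{equation}\label{variance}
D=(1-|\zeta|^2)\int|X-p|^2d\nu,\qquad p'+p^2=-\int(X-p)^2d\nu .
\end{equation}
As $t$ runs over the support of $\nu$, the point $X$ runs over a circle, which is not contained in a line. Therefore
\begin{equation}\label{strict}
(1-|\zeta|^2)|p'+p^2|<D\le P_\nu(\zeta),
\end{equation}
where $P_\nu$ is the Poisson integral of $\nu$. In particular we may define $q=\overline U(p'+p^2)/D$.

\begin{lem}\label{identities}
The following identities hold in $\D$:
\begin{gather}
1-|F|^2=(1-|\zeta|^2)D,\qquad\partial F=UD,\qquad\db F=\bar q\,(1-|F|^2),\label{id1}\\
qF=-\partial(\log D+2\ell),\qquad\db q=|q|^2\overline F.\label{id2}
\end{gather}
The map $F$ is a sense-preserving real-analytic diffeomorphism of $\D$, and $F^{-1}\in\Ext(g)$.
\end{lem}

\begin{proof}
The first identity follows by expanding $|V|^2$. We have $\partial U=-pU$, $\db U=\bar pU$, $\partial V=1-\bar\zeta\bar p$ and $D=1-\bar\zeta\bar p-pV$. Hence $\partial F=UD$ and
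\[
\db F=U\big(\bar pV-\zeta\bar p+(1-|\zeta|^2)\overline{p'}\big)=U(1-|\zeta|^2)\overline{(p'+p^2)} .
\]
This proves \eqref{id1}. Next,
\[
\partial D=-p'V-p(1-\bar\zeta\bar p)=-(p'+p^2)V-pD,
\]
which is the first identity in \eqref{id2}. It gives $\db q=-q\,(\bar p+\db\log D)=q\,\overline{qF}$.

By \eqref{strict} and \eqref{id1}, $F$ maps $\D$ into $\D$, $\partial F\ne0$, and
\begin{equation}\label{muF}
|\mu_F|=(1-|\zeta|^2)|q|=\frac{|\int(X-p)^2d\nu|}{\int|X-p|^2d\nu}<1 .
\end{equation}
Since $\nu$ has no atoms, $(1-|\zeta|)p(\zeta)\to0$ as $|\zeta|\to1$. So $F$ extends continuously to $\overline\D$ with boundary values $f$. It is thus a proper local diffeomorphism of $\D$ into itself, hence a covering, hence a diffeomorphism.
\end{proof}

For a Sobolev map $\Phi:\D\to\D$ put
\[
e(\Phi)=\frac{|\db\Phi|^2}{1-|\Phi|^2},\qquad
R(\Phi,F)=\frac{\big|\db\Phi-\bar q\,(1-|\Phi|^2)\big|^2}{1-|\Phi|^2}+|q|^2|\Phi-F|^2\ge0 .
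\]
The minimality of $F$ rests on the next identity.

\begin{lem}\label{calibration}
Almost everywhere in $\D$,
\begin{equation}\label{calib}
e(\Phi)-e(F)=R(\Phi,F)+2\re\db\big(q(\Phi-F)\big).
\end{equation}
\end{lem}

\begin{proof}
Expand the square in the first term of $R$, and use $q\db\Phi=\db(q\Phi)-|q|^2\overline F\Phi$ from \eqref{id2}. The result is
\[
e(\Phi)=R(\Phi,F)+2\re\db(q\Phi)-|q|^2(1+|F|^2).
\]
Subtract the same formula for $\Phi=F$, in which $R(F,F)=0$ by \eqref{id1}.
\end{proof}

We shall integrate \eqref{calib} with Stokes' formula $\frac1\pi\int_\D\db\varphi\,dm=\int_{S^1}\zeta\varphi\,d\sigma$.

\begin{lem}\label{smooth}
Let $g$ be a real-analytic diffeomorphism. Then $F$ and $q$ are smooth on $\overline\D$, the map $F$ is q.c., and $\frac1\pi\int_\D e(F)\,dm=\E(g)$. Moreover,
\begin{equation}\label{bdry}
2\im(\zeta qF)=\partial_\theta(\log w+2\ell)\qquad\text{at }\zeta=e^{i\theta}.
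\end{equation}
\end{lem}

\begin{proof}
The function $p$ is holomorphic across $S^1$, and $D=w>0$ on $S^1$. So $F$ and $q$ are smooth on $\overline\D$. By \eqref{muF}, $|\mu_F|$ is less than $1$ in $\D$ and tends to $0$ at the boundary, so $F$ is q.c. Formula \eqref{bdry} follows from \eqref{id2}, since $\partial_\theta\varphi=-2\im(\zeta\partial\varphi)$ for real $\varphi$.

For $0\le s\le1$ replace $v$ by $sv$, and mark the resulting objects with the index $s$. Thus $w_s=1+s\,\partial_\theta v>0$ on $S^1$. The function $e(F_s)=(1-|\zeta|^2)D_s|q_s|^2$ is smooth on $[0,1]\times\overline\D$. At each point of $\D$ we have $R(F_{s'},F_s)=O(|s'-s|^2)$, so \eqref{calib} gives
\[
\partial_se(F_s)=2\re\db(q_s\partial_sF_s).
\]
On $S^1$ we have $\partial_sF_s=ivF_s$. Stokes' formula, \eqref{bdry} and an integration by parts yield
\begin{align*}
\frac d{ds}\,\frac1\pi\int_\D e(F_s)\,dm&=-\int v\,\partial_\theta(\log w_s+2\ell_s)\,d\sigma
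=\int(\log w_s+2\ell_s)\,\partial_sw_s\,d\sigma\\
&=\frac d{ds}\int(\log w_s+\ell_s)\,w_s\,d\sigma=\frac d{ds}\,\E(g_s).
\end{align*}
In the third equality we used $\int\partial_sw_s\,d\sigma=0$ and the symmetry of the logarithmic kernel. Both $e(F_s)$ and $\E(g_s)$ vanish at $s=0$, and the lemma follows.
\end{proof}

\begin{thm}\label{disk}
Let $g\in\Hom(S^1)$. Then $\W(G)\ge\E(g)=\W(F^{-1})$ for every $G\in\Ext(g)$. If $\E(g)<\infty$, equality holds only for $G=F^{-1}$.
\end{thm}

\begin{proof}
For $0<r<1$ replace $v$ by $v_r(\zeta)=v(r\zeta)$, and now mark the resulting objects with the index $r$. Then $w_r(t)=P_\nu(rt)$ and $p_r(\zeta)=rp(r\zeta)$, and Lemma \ref{smooth} applies to $g_r$. As $r\to1$ we have $F_r\to F$ and $q_r\to q$ locally uniformly in $\D$.

If $\E(g)<\infty$, then $\Ent(\nu_r)\le\Ent(\nu)$ by Jensen's inequality, and $\I(\nu_r)\to\I(\nu)$. So Lemma \ref{inverse} and Fatou's lemma give
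\begin{equation}\label{upper}
\W(F^{-1})=\frac1\pi\int_\D e(F)\,dm\le\liminf_{r\to1}\E(g_r)\le\E(g).
\end{equation}

Now let $G\in\Ext(g)$ with $\W(G)<\infty$, and let $\Phi=G^{-1}$. We do not assume that $\E(g)$ is finite. By Lemma \ref{inverse}, $\Phi\in W^{1,2}(\D)$, so its trace $f$ lies in $H^{1/2}(S^1)$. For $s$ close to $t$ we have $|v(s)-v(t)|\le\frac\pi2|\bar sf(s)-\bar tf(t)|$. Hence $v\in H^{1/2}(S^1)$, which means that $\I(\nu)<\infty$.

Integrate \eqref{calib} with $F_r$ in place of $F$. By Lemmas \ref{inverse} and \ref{smooth},
\begin{equation}\label{lower}
\W(G)\ge\frac1\pi\int_\D R(\Phi,F_r)\,dm+\E(g_r)+2\re\int_{S^1}\zeta q_rF_r\big(e^{i(v-v_r)}-1\big)\,d\sigma .
\end{equation}
On $S^1$, \eqref{strict} gives
\[
|q_r(t)|=\frac{r^2|(p'+p^2)(rt)|}{P_\nu(rt)}\le\frac1{1-r^2}.
\]
So replacing $e^{i(v-v_r)}-1$ by $i(v-v_r)$ in \eqref{lower} causes an error of at most
\[
\frac1{1-r}\int|v-v_r|^2d\sigma=2\sum_{n\ge1}\frac{|c_n|^2}n\cdot\frac{(1-r^n)^2}{n(1-r)} .
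\]
This tends to $0$ by dominated convergence, because the last factor is at most $1-r^n$. By \eqref{bdry} and an integration by parts, the last two terms of \eqref{lower} therefore add up to
\begin{align*}
&\int(\log w_r+\ell_r)\,d\nu_r+\int(\log w_r+2\ell_r)\,d(\nu-\nu_r)+o(1)\\
&\qquad=\int\log w_r\,d\nu-\sum_{n\ge1}(2r^n-r^{2n})\frac{|c_n|^2}n+o(1)
=\int\log w_r\,d\nu-\I(\nu)+o(1).
\end{align*}

By Fatou's theorem on radial limits, $w_r\to w$ wherever the derivative $w\in(0,\infty]$ exists, hence $\nu$-almost everywhere. Divide $S^1$ into $N\simeq1/(1-r)$ equal arcs $J$. On each of them $w_r\gtrsim N\nu(J)$, so $\int w_r^{-1}d\nu\lesssim1$. The negative parts of $\log w_r$ are thus uniformly $\nu$-integrable, and
\[
\liminf_{r\to1}\int\log w_r\,d\nu\ge\Ent(\nu).
\]
Letting $r\to1$ in \eqref{lower}, we conclude that $\Ent(\nu)<\infty$ and
\[
\W(G)\ge\E(g)+\frac1\pi\int_\D R(\Phi,F)\,dm .
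\]
Together with \eqref{upper}, this proves the first assertion, also when $\E(g)=\infty$.

If $\W(G)=\E(g)<\infty$, then $R(\Phi,F)=0$ almost everywhere. If $p'+p^2\not\equiv0$, the zeros of $q$ are isolated, and so $\Phi=F$. Otherwise $q\equiv0$. Then $\Phi$ and $F$ are holomorphic with the same boundary values, and again $\Phi=F$.
\end{proof}

\begin{remark}
Take $f(e^{i\theta})=e^{i(\theta-\sin\theta)}$. Then $w=1-\cos\theta$, $p=1/2$ and $\E(g)=(1-\log2)-\frac14$. Direct integration confirms the formula:
\[
\frac1\pi\int_\D e(F)\,dm=\frac14\int_0^1\sqrt{\frac{1-s}{9-s}}\,ds=\frac34-\log2 .
\]
Here $g$ is quasisymmetric, but $|\mu_F(r)|=(1+r)/(3-r)\to1$ as $r\to1$. So the infimum over q.c.\ extensions need not be attained, and the last assertion of Theorem \ref{main} needs a separate argument.
\end{remark}

\section{Boundary correspondence theorems}

Until the end of the proof of Proposition \ref{qcinf}, we assume that $\E(g)<\infty$. This condition is preserved by composition with M\"obius maps on either side. By Theorem \ref{disk} and Lemma \ref{inverse}, it implies $f\in H^{1/2}(S^1)$. For $z\in\D$ define
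\[
\beta_g(z)=\frac1\pi\int_\D|\db P_{\tau_z\circ f}|^2dm,
\]
where $P_{\tau_z\circ f}$ is the harmonic extension of $\tau_z\circ f$. Then $\beta_{\tau\circ g}=\beta_g$ and $\beta_{g\circ\tau}=\beta_g\circ\tau$ for every M\"obius self-map $\tau$ of $\D$. The harmonic extension is a diffeomorphism of $\D$ by the Rad\'o--Kneser--Choquet theorem. So the Fourier coefficients $a_n$ of $f$ satisfy
\begin{equation}\label{fourier}
\sum_{n\in\mathbb Z}n|a_n|^2=1,\qquad\beta_g(0)=\sum_{n\ge1}n|a_{-n}|^2 .
\end{equation}
The harmonic extension also minimizes $\int|\db\Phi|^2dm$ among $W^{1,2}$ maps with its boundary values. Hence Lemma \ref{inverse} gives the result of \cite{AIMO} in the form
\begin{equation}\label{aimo}
\beta_g(z)=\min_{G\in\Ext(g)}\frac1\pi\int_\D\kappa_G|\tau_z'|^2dm .
\end{equation}
Since $|\tau_z'|\le e^{d(z,z')}|\tau_{z'}'|$, it follows that
\begin{equation}\label{harnack}
\beta_g(z)\le e^{2d(z,z')}\beta_g(z').
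\end{equation}

Up to normalization, $\beta_g$ is the square of the kernel function of Hu and Shen \cite{HS}, whose Carleson properties were studied in \cite{SW}. We show that $\E$ is its Green potential. Green-type formulas for the $A_\infty$ characteristic go back to \cite{FKP}, and the logarithmic difference quotient used in the proof is studied for other purposes in \cite{FVW}.

\begin{prop}\label{green}
We have
\[
\E(g)=\frac4\pi\int_\D\beta_g(z)\frac{\log(1/|z|)}{(1-|z|^2)^2}\,dm(z)\ge\frac2\pi\int_\D\frac{\beta_g(z)}{1-|z|^2}\,dm(z).
\]
\end{prop}

\begin{proof}
By \eqref{potential}, $\log|g(s)-g(t)|\in L^1(\sigma\times\sigma)$. So the function
\[
u_g(z)=\iint\log\frac{|g(s)-g(t)|}{|s-t|}\,d\omega_z(s)\,d\omega_z(t)
\]
is smooth in $\D$. We claim that
\begin{equation}\label{laplace}
-\partial\db u_g(z)=\frac{2\beta_g(z)}{(1-|z|^2)^2}.
\end{equation}
As $u_{g\circ\tau}=u_g\circ\tau+\log|\tau'|$, it suffices to take $z=0$. There
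\[
\partial\db u_g(0)=2\iint\bar st\,\log\frac{|g(s)-g(t)|}{|s-t|}\,d\sigma\,d\sigma .
\]
For $\rho<1$ we have $-2\log|g(s)-\rho g(t)|=\sum_{n\ne0}|n|^{-1}\rho^{|n|}g(s)^ng(t)^{-n}$. Also
\[
\int g(t)^{-n}t\,d\sigma(t)=\frac1{2\pi i}\int_{S^1}\zeta^{-n}df(\zeta)=na_n .
\]
Let $\rho\to1$, using $|g(s)-\rho g(t)|\ge\sqrt\rho\,|g(s)-g(t)|$ for domination, and do the same for the identity map. This gives $-\partial\db u_g(0)=\sum|n||a_n|^2-1$, which equals $2\beta_g(0)$ by \eqref{fourier}.

By the semigroup property of the Poisson kernel,
\[
\int u_g(rt)\,d\sigma(t)=\int\Lambda\,d\omega_{r^2},\qquad
\Lambda(e^{i\alpha})=\int\log\frac{|g(e^{i\alpha}t)-g(t)|}{|e^{i\alpha}-1|}\,d\sigma(t).
\]
Write $g(e^{ix})=e^{i\psi(x)}$ with $\psi$ increasing, and $\Delta_\alpha(x)=(\psi(x+\alpha)-\psi(x))/\alpha$. By uniform continuity, $\Lambda(e^{i\alpha})$ differs by $o(1)$ from the mean of $\log\Delta_\alpha$ over a period, as $\alpha\to0$. By Jensen's inequality this mean is at least $\int\log|g'|d\sigma$. On the other hand $\Delta_\alpha$ has mean $1$, so the functions $\log^+\Delta_\alpha$ are uniformly integrable, and by Fatou's lemma the upper limit of the mean is at most $\int\log|g'|d\sigma$. Hence
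\[
\lim_{r\to1}\Big(u_g(0)-\int u_g(rt)\,d\sigma(t)\Big)=u_g(0)-\int\log|g'|\,d\sigma=\E(g).
\]
By Green's formula the expression in brackets is $\frac2\pi\int_{|z|<r}(-\partial\db u_g)\log(r/|z|)\,dm$. The identity follows from \eqref{laplace} and monotone convergence. The inequality follows from $1-|z|^2\le2\log(1/|z|)$.
\end{proof}

Let $B=\Psi^{-1}$, with $\Psi$ as in \eqref{DE}. Estimates of the following type, with a constant depending on the quasisymmetric map, are due to Cui \cite{Cui} and to Hu and Shen \cite{HS}. We need an absolute constant.

\begin{lem}\label{bary}
We have $|\mu_B(z)|^2\le36\beta_g(z)$ for all $z\in\D$.
\end{lem}

\begin{proof}
By M\"obius invariance we may assume $z=0=B(0)$, so that $a_0=0$. We may also assume that $\beta=\beta_g(0)\le1/4$. Put $\alpha=\int f^2d\sigma=2\sum_{n\ge1}a_na_{-n}$. Then $|\alpha|\le2\sqrt\beta\le1$. Differentiating \eqref{DE} at $0$ gives
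\[
\partial\Psi-\alpha\overline{\db\Psi}=a_1,\qquad\db\Psi-\alpha\overline{\partial\Psi}=a_{-1}.
\]
The first equation gives $|a_1|\le2|\partial\Psi(0)|$. By \eqref{fourier} and $\sum|a_n|^2=1$,
\[
|a_1|^2\ge\sum_{n\ge1}(2-n)|a_n|^2\ge2(1-\beta)-(1+\beta)\ge\frac14 .
\]
Thus $|\partial\Psi(0)|\ge1/4$, and the second equation gives $|\mu_B(0)|=|\mu_\Psi(0)|\le|\alpha|+4|a_{-1}|\le6\sqrt\beta$.
\end{proof}

The next lemma says that the extremal map stays close to the q.c.\ extensions wherever its own dilatation is moderate.

\begin{lem}\label{near}
Let $T$ be a $K$-q.c.\ extension of $g$. If $|\mu_F(\zeta)|\le1/2$, then $d(F(\zeta),T^{-1}(\zeta))\le C(K)$.
\end{lem}

\begin{proof}
Postcomposition with a M\"obius map and precomposition with a rotation preserve $\W$. By uniqueness they carry minimizers to minimizers. So we may assume that
\[
\zeta=0,\qquad\rho=\int t\,d\nu(t)\in[0,1),\qquad f(-1)=1 .
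\]
Write $t=e^{i\theta}$ with $|\theta|\le\pi$, and put $Y=1-\cos\theta$ and $\delta=1-\rho=\int Yd\nu$.

We first locate $F(0)$. We can choose $v$ so that $\theta+v$ increases from $0$ to $2\pi$; its $\nu$-mean is then $\pi$. Since $\int_{S^1}v\,dv=0$, we get $v(0)=\int v\,d\sigma=\int v\,d\nu=\pi-\int\theta\,d\nu$. As $p(0)=-\rho$,
\[
F(0)=\rho\exp\Big(-i\int\theta\,d\nu\Big),\qquad\Big|\int\theta\,d\nu\Big|=\Big|\int(\theta-\sin\theta)\,d\nu\Big|\lesssim\delta .
\]
Hence $d(F(0),\rho)\lesssim1$. Since $T^{-1}$ is a quasi-isometry, it remains to show that $d(T(\rho),0)\le C(K)$.

Suppose first that $\delta>1/32$. As $|\int t\,d\nu|<31/32$, there is an absolute $\varepsilon>0$ such that $\nu(S^1\setminus J)\ge\varepsilon$ for all arcs $J$ of length $\varepsilon$. Then $\omega_{T(0)}(S^1\setminus J)\ge c(K)$ for all such arcs, so $d(T(0),0)\le C(K)$. This suffices, because $d(0,\rho)\lesssim1$.

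Now let $\delta\le1/32$. By \eqref{muF} the hypothesis reads $|\int(t-\rho)^2d\nu|\le\frac12\int|t-\rho|^2d\nu=\frac12(1-\rho^2)$. So
\[
\int Y^2d\nu\ge\int(\cos\theta-\rho)^2d\nu=\frac12\int\big(|t-\rho|^2+\re(t-\rho)^2\big)d\nu\ge\frac\delta4 .
\]
Consider the fixed disjoint closed arcs $J_1=\{Y\ge1/8\}$ and $J_2=\{Y\le1/16\}$. From $\int Y^2d\nu\le\delta/8+4\nu(J_1)$ we see that $f(J_1)$ is an arc containing $1$ with $\sigma$-measure at least $\delta/32$. By Chebyshev's inequality, the complement of $f(J_2)$ is an arc containing $1$ with $\sigma$-measure at most $16\delta\le1/2$. Therefore $\omega_\rho(f(J_k))\gtrsim1$, and so $\omega_{T(\rho)}(J_k)\ge c(K)$, for $k=1,2$. These two bounds confine $T(\rho)$ to a compact subset of $\D$ depending only on $K$.
\end{proof}

\begin{prop}\label{qcinf}
If $g$ is quasisymmetric, it has q.c.\ extensions $\widetilde G_n$ with $\W(\widetilde G_n)\to\E(g)$.
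\end{prop}

\begin{proof}
The map $B$ is $K$-q.c.\ for some $K$. In this proof constants may depend on $g$. By Lemma \ref{bary} and Proposition \ref{green}, $\kappa_B\lesssim\beta_g$ and $\W(B)<\infty$.

Let $r_n\uparrow1$. Let $B_n$ be the q.c.\ self-map of $\D$ that agrees with $B$ at $1,i,-1$ and has complex dilatation $\mu_B$ for $|z|<r_n$ and $0$ elsewhere. Then $B_n\to B$ and $B_n^{-1}\to B^{-1}$ uniformly on $\overline\D$. By reflection, $g_n=B_n|_{S^1}$ is a real-analytic diffeomorphism.

We first show that $\E(g_n)\to\E(g)$. By Mori's theorem the maps $g_n^{-1}$ are uniformly H\"older continuous. So $\log|g_n(s)-g_n(t)|\to\log|g(s)-g(t)|$ in $L^1(\sigma\times\sigma)$, and $\beta_{g_n}\to\beta_g$ pointwise by \eqref{laplace}. By \eqref{aimo}, $\beta_{g_n}(z)\le\frac1\pi\int\kappa_B|\tau_z'|^2dm$. This majorant is integrable against $\log(1/|z|)(1-|z|^2)^{-2}dm(z)$, because $\W(B)<\infty$ and
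\[
\int_\D\frac{\log(1/|z|)}{|1-\bar z\zeta|^4}\,dm(z)=\frac\pi{2(1-|\zeta|^2)} .
\]
Proposition \ref{green} and dominated convergence give $\E(g_n)\to\E(g)$.

Let $G_n=F_n^{-1}$ and $G=F^{-1}$ be the minimizers for $g_n$ and $g$. We have just shown that $\W(G_n)\to\W(G)$. By \eqref{F}, $F_n\to F$ locally uniformly together with the derivatives. So $G_n\to G$ locally uniformly and $\kappa_{G_n}\to\kappa_G$ pointwise. Put
\[
T_n=B\circ B_n^{-1},\qquad\widetilde G_n=T_n\circ G_n .
\]
By Lemma \ref{smooth}, $\widetilde G_n$ is a q.c.\ extension of $g$. Almost everywhere, $\kappa_{T_n}\circ B_n$ equals $0$ for $|z|<r_n$ and $\kappa_B$ for $|z|>r_n$. Since $B_n^{-1}\circ G_n\to B^{-1}\circ G$ locally uniformly, we have $\kappa_{\widetilde G_n}=\kappa_{G_n}$ on any given compact set for large $n$. Thus $\kappa_{\widetilde G_n}\to\kappa_G$ almost everywhere.

It remains to dominate $\kappa_{\widetilde G_n}$. Since $T_n$ is $K$-q.c., the composition formula for dilatations gives, almost everywhere,
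\[
\kappa_{\widetilde G_n}(z)\lesssim\kappa_{G_n}(z)+\kappa_{T_n}(G_n(z))\le\kappa_{G_n}(z)+\kappa_B(z_n),\qquad z_n=B_n^{-1}(G_n(z)).
\]
If $|\mu_{G_n}(z)|>1/2$, then $\kappa_B(z_n)\le K\le3K\kappa_{G_n}(z)$. If $|\mu_{G_n}(z)|\le1/2$, then Lemma \ref{near}, applied to $g_n$ and $B_n$ at $\zeta=G_n(z)$, gives $d(z,z_n)\le C(K)$. In this case $\kappa_B(z_n)\lesssim\beta_g(z_n)\lesssim\beta_g(z)$ by \eqref{harnack}. In both cases
\[
\kappa_{\widetilde G_n}\lesssim\kappa_{G_n}+\beta_g,
\]
uniformly in $n$. The right side converges pointwise, and its integral against $dm/(1-|z|^2)$ converges to the integral of the limit, which is finite. The generalized dominated convergence theorem gives $\W(\widetilde G_n)\to\W(G)=\E(g)$.
\end{proof}

We can now prove the results of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Put $g=\gamma\circ h\circ\gamma_z^{-1}$. By \eqref{Winv} and Proposition \ref{invariance}, the identity and the description of the minimizer follow from Theorem \ref{disk} and Lemma \ref{identities}. The last assertion is Proposition \ref{qcinf} if $E_h(z)<\infty$, and it follows from the identity if $E_h(z)=\infty$.
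\end{proof}

\begin{proof}[Proof of Theorem \ref{single}]
We may assume $E_h(z)<\infty$. With the same $g$ we have $B=\gamma\circ B_h\circ\gamma_z^{-1}$. Lemma \ref{bary} and Proposition \ref{green} give
\[
W^0_{B_h}(z)=\frac1\pi\int_\D\frac{|\mu_B(\zeta)|^2}{1-|\zeta|^2}\,dm(\zeta)\le\frac{36}\pi\int_\D\frac{\beta_g(\zeta)}{1-|\zeta|^2}\,dm(\zeta)\le18E_h(z).
\]
If $h\in\SQS(\R)$, then $B_h$ is $K$-q.c.\ with $K$ depending only on $[h]$. So $E_h\le W_{B_h}\le KW^0_{B_h}$ by Theorem \ref{main}. The comparison with $M_{2,P_b}$ is Proposition \ref{osc}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rate}]
Theorem \ref{single} gives $(1)\Rightarrow(2)$. If (2) holds, then $E_h$ is bounded, so $h\in\SQS(\R)$ by Proposition \ref{osc} and \eqref{sqs}. Theorem \ref{single} then gives (1), and (3) with $H=B_h$. The implication $(3)\Rightarrow(4)$ follows from $W_H\le KW_H^0$, and $(4)\Rightarrow(2)$ follows from Theorem \ref{main}.
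\end{proof}

Taking suprema over $z$ in Theorems \ref{main} and \ref{single}, and using Proposition \ref{osc}, we also obtain norm estimates.

\begin{cor}\label{norms}
For every $h\in\Hom(\R)$ and every $H\in\Ext(h)$,
\[
\big\||\mu_{B_h}|^2y^{-1}dm\big\|_c\lesssim[h]\lesssim\big\|\kappa_H\,y^{-1}dm\big\|_c,
\]
with absolute constants.
\end{cor}

These bounds are linear and involve no doubling constant. For the Carleson measure built from the heat extension of a doubling weight, the corresponding estimates of \cite{FKP} contain an additive constant, and the case of small norm is treated in \cite{BES}.

Finally, we show that the factor $(1-|\mu|^2)^{-1}$ can be neither removed from the right side of Corollary \ref{norms} nor inserted on its left side. Let $K\ge2$.

For the right side, take $h(x)=x|x|^{K-1}$, so that $[h]\ge A_h([0,1])=K-1-\log K$. Let $\psi$ be the increasing homeomorphism of $[0,\pi]$ that has slope $K$ within distance $1/K$ of the endpoints and is affine in between. The q.c.\ extension $H(re^{i\theta})=r^Ke^{i\psi(\theta)}$ is conformal outside the sector $1/K\le\theta\le\pi-1/K$. Since $y^{-1}dm=dr\,d\theta/\sin\theta$, we get $\||\mu_H|^2y^{-1}dm\|_c\lesssim\log K$.

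For the left side, take $h(x)=x|x|^{1/K-1}$. The mean of $h'$ over any interval is $\lesssim K$ times its infimum there, so $\sup E_h\le[h]\le\log K+C$. Let $H\in\Ext(h)$ with $\sup W_H<\infty$, and put $\varphi=\min(K^{-1}\log^+|H^{-1}|,1)$. The boundary values of $\varphi$ are nonconstant and do not depend on $K$, so its Dirichlet integral is $\gtrsim1$. Cover $S=\{z\in\UH:1<|z|<e^K\}$ by $O(K)$ half-annuli $\rho\le|z|\le e\rho$, on each of which $|z|^{-2}\lesssim|\gamma_{i\rho}'(z)|/y$. Lemma \ref{inverse}, transferred to $\UH$, gives
\[
1\lesssim\int_{\UH}|\nabla\varphi|^2dm\le\frac1{K^2}\int_S\frac{2+4\kappa_H}{|z|^2}\,dm\lesssim\frac{1+\sup W_H}K .
\]
So every extension satisfies $1+\sup W_H\gtrsim K$. Although the value $E_h(z)$ is attained at each single point $z$, there is therefore no absolute constant $C$ such that every $h\in\SQS(\R)$ has an extension with $W_H\le CE_h$ throughout $\UH$.

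\end{document}
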